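\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}

\def\bbR{{\mathbb R}}
\def\div{\operatorname{div}}
\def\Def{\operatorname{Def}}
\def\id{{\text{\rm Id}}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cZ{{\mathcal Z}}
\def\ba{{\mathbf a}}
\def\tw{{\tilde w}}
\def\trho{{\tilde\rho}}

\begin{document}
\title[Navier-Stokes flow inside a fluid shell]
{A short proof of well-posedness for Navier-Stokes flow inside a
nonlinear elastic fluid shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheng, Coutand and Shkoller on
the local well-posedness of a viscous incompressible fluid enclosed by a
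massless shell with Willmore bending energy and surface tension. In
suitable variables, one linear estimate, obtained from two test
functions, yields existence, regularity and contraction. The only
approximation of the equations is a Galerkin scheme. The argument needs
less regularity of the data than the original one, and it gives
uniqueness in the existence class with no further hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and its background}
Let $\Omega\subset\bbR^3$ be a bounded domain with smooth boundary
$\Gamma$ and outward unit normal $N$. A viscous fluid fills $\Omega$ at
time zero and carries an elastic shell on its boundary. Its flow map
$\eta$, velocity $u$ and pressure $p$ satisfy
\begin{subequations}\label{NS}
\begin{alignat}{2}
\eta_t&=u\circ\eta &&\qquad\text{in }\Omega,\\
u_t+\nabla_uu-\nu\Delta u+\nabla p&=F\circ\eta^{-1}
 &&\qquad\text{in }\Omega(t):=\eta(t,\Omega),\label{NS.b}\\
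\div u&=0&&\qquad\text{in }\Omega(t),\\
(\nu\Def u-p\,\id)n&=\big(\sigma\Delta_gH+Q(H,K)\big)n
 &&\qquad\text{on }\Gamma(t):=\partial\Omega(t),\label{NS.d}\\
u(0)=u_0,\quad\eta(0)&=\id&&\qquad\text{in }\Omega.
\end{alignat}
\end{subequations}
Here $\nu,\sigma>0$, $\Def u=\nabla u+\nabla u^T$, and $F$ is the force
in the material frame. The surface $\Gamma(t)$ has metric $g$, outward
normal $n$, mean curvature $H=\div_gn$ and Gauss curvature $K$. The model
of Cheng, Coutand and Shkoller \cite{CCS} has
$Q=\gamma H+\sigma(2H^3-2HK)$. We allow any smooth function $Q$, so the
normalization of $H$ plays no role.

The traction is a quasilinear operator of fourth order in the shape of
the shell, and the shell has no dissipation of its own. Short-time
existence was proved in \cite[Theorem 4.1]{CCS}. That proof works in
Lagrangian variables. It combines a Galerkin scheme with a penalized
divergence constraint, two mollifications and an artificial boundary
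viscosity, removes these one at a time by tangentially and
time-differentiated energy estimates, and ends with the Tychonoff
theorem. Uniqueness is proved separately, for smoother data obeying a
second compatibility condition. The journal version \cite{CCS2} has a
membrane energy depending on the local area ratio, and \cite{CS} treats
Koiter shells; we do not consider those models.

We know of no proof of this theorem by another route. Remond-Tiedrez and
Tice \cite{RT} treat general bending energies for a periodic layer near
equilibrium, and \cite{WZZ,ALP} concern fluid membranes without a bulk
fluid. The works closest to ours in method deal with linear undamped
structures having inertia and a no-slip coupling: Schwarzacher and Su
\cite{SS} and Liu \cite{Liu} in two dimensions, and Breit, Mensah,
Schwarzacher and Su \cite{BMSS} in three. The construction in \cite{BMSS}
uses a mollified geometry, artificial damping, difference quotients in
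time, and a separate stability estimate with a Bogovskii corrector.

\subsection{The method and its sources}
The proof rests on three observations.

First, describe the shell by the volume $\rho$ that it has swept out per
unit area of $\Gamma$, and the velocity by its Piola transform $w$. Both
constraints then become linear with constant coefficients: $\div w=0$ and
$\rho_t=w\cdot N$. They are inherited by time derivatives and by
differences of solutions, so the pressure enters no energy estimate.

Second, testing with a solenoidal lift of $(1-\Delta_\Gamma)\rho$ bounds
$\rho$ in $L^2(0,T;H^3(\Gamma))$ by the energy. For the
time-differentiated problem this bounds $w\cdot N$ in the same space. All
spatial regularity then follows from the stationary Stokes system on
$\Omega$, and the evolution equations are never differentiated in space.

Third, the nonlinear terms are Lipschitz functions of
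$\rho\in H^{2.5}(\Gamma)$, which is half a derivative less than we
control. One Lipschitz estimate at fixed time therefore makes both their
time derivatives and their differences small.

The individual tools are known. The Piola transform was used for viscous
free surfaces by Beale \cite{Be}. Differentiating a Galerkin scheme in
time and then using Stokes regularity is the strategy of Guo and Tice
\cite{GT} and of \cite{SS}. Galerkin bases containing lifts of the modes
of the structure appear in \cite{CDEG}. Testing with a solenoidal lift of
derivatives of the displacement is an idea of Grandmont and Hillairet
\cite{GH}, who obtain an $L^2H^3$ bound for a damped beam. It was used
without damping by Muha and Schwarzacher \cite{MS} and in \cite{Liu}.
Here the absence of shell inertia lets us gain a full derivative without
damping. Contraction in a weak norm on a ball of a strong norm is the
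method of Kato \cite{Ka}, also used in \cite{ALP}. Our contribution is to
arrange these tools so that the theorem follows from a single linear
estimate, Lemma \ref{basic}.

\subsection{Outline of the paper}
Section \ref{formulation} transforms the problem. Sections \ref{notation}
and \ref{main} fix the notation and state the theorem. Section \ref{ball}
introduces the set on which we iterate, and Section \ref{prelim} records
two facts about stationary problems. We solve the linear problem in
Section \ref{linear}, estimate the nonlinear terms in Section
\ref{nonlinear}, and finish the proof in Section \ref{fixed}. The
appendix checks that the change of variables preserves regularity.

\section{Formulation on the initial domain}\label{formulation}
We write $g_0$, $\nabla_0$ and $\Delta_0$ for the metric, covariant
derivative and Laplacian of $\Gamma$, and $\nabla_a$ for the components
of $\nabla_0$. We set $\Lambda=(1-\Delta_0)^{1/2}$ and
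$\phi_N=\phi|_\Gamma\cdot N$. The $L^2$ pairings on $\Omega$ and $\Gamma$
are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$.

\subsection{A volume coordinate near the shell}
Fix $z_0>0$ such that $(y,z)\mapsto y+zN(y)$ embeds
$\Gamma\times[-z_0,z_0]$ in $\bbR^3$. Its Jacobian is
$j(y,z)=\det(\id+z\nabla_0N)>0$. As in \cite{CCS}, we seek $\Gamma(t)$ as
the graph $\{y+h(t,y)N(y)\}$ of a height function with $|h|<z_0$. Our
unknown, however, is
\begin{equation}\label{rho}
\rho(t,y)=\int_0^{h(t,y)}j(y,z)\,dz .
\end{equation}
For some $r_0>0$, this relation defines $h$ as a smooth function of
$(y,\rho)\in\Gamma\times[-r_0,r_0]$, which vanishes for $\rho=0$.

We pull all geometric quantities back to $\Gamma$ by $X=y+hN$, and write
$\mu\,dS$ for the area element of the graph. The normal parts of $X_{,1}$
and $X_{,2}$ do not contribute to $(X_{,1}\times X_{,2})\cdot N$, so
\begin{equation}\label{area}
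\mu\,n\cdot N=j(\cdot,h).
\end{equation}

\subsection{The Piola transform}
Let $E$ denote harmonic extension from $\Gamma$ to $\Omega$, and put
\[
\psi=E(hN),\qquad\Phi=\id+\psi,\qquad J=\det\nabla\Phi,\qquad
P=J^{-1}\nabla\Phi .
\]
For small $\rho$, $\Phi$ is a diffeomorphism of $\Omega$ onto the domain
enclosed by the graph. Define $w$, $q$, $\xi$ and $b$ by
\begin{equation}\label{variables}
u\circ\Phi=Pw,\qquad p\circ\Phi=q,\qquad\eta=\Phi\circ\xi,\qquad
b=(\nabla\Phi)^{-1}(Pw-\psi_t).
\end{equation}
Then $\eta_t=u\circ\eta$ becomes
\begin{equation}\label{flow}
\xi_t=b\circ\xi,\qquad\xi(0)=\id .
\end{equation}
For any vector field $\phi$ on $\Omega$, the identities of Piola and
Nanson read
\begin{equation}\label{piola}
J\,\big[\div\big((P\phi)\circ\Phi^{-1}\big)\big]\circ\Phi=\div\phi,
\qquad\mu\,(P\phi)\cdot n=\phi_N .
\end{equation}
Thus $\div u=0$ means $\div w=0$. By \eqref{area} and \eqref{piola},
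\begin{equation}\label{tangent}
Jb_N=\mu\,(Pw-h_tN)\cdot n=w_N-\rho_t .
\end{equation}
So the graph moves with the fluid, that is, $\xi$ preserves $\Gamma$,
exactly when $\rho_t=w_N$. In that case $\psi_t$ equals
\begin{equation}\label{zeta}
\zeta:=E\big(w_NN/j(\cdot,h)\big).
\end{equation}

\subsection{The traction in terms of $\rho$}
Write $D^k\rho=(y,\rho,\dots,\nabla_0^k\rho)$, and let $c$ stand for
smooth functions. The quantities $g$, $n$, $\mu$ have the form
$c(D^1\rho)$, and $K=c(D^2\rho)$. Moreover
\begin{gather*}
H=-g^{ab}\,n\cdot\nabla_a\nabla_bX
 =-\mu^{-1}g^{ab}\nabla_a\nabla_b\rho+c(D^1\rho),\\
\Delta_g=g^{ab}\nabla_a\nabla_b+c^a(D^2\rho)\nabla_a .
\end{gather*}
Since $\Lambda^4-\Delta_0^2$ has order two, the chain rule gives
$-\sigma\Delta_gH-Q(H,K)=L\rho+G$, where
\begin{equation}\label{LG}
L=\sigma\Lambda^4+\alpha^{abcd}\nabla_a\nabla_b\nabla_c\nabla_d,\qquad
G=\beta(D^2\rho)\cdot\nabla_0^3\rho+\beta_0(D^2\rho).
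\end{equation}
Here $\beta$ and $\beta_0$ are smooth, and
$\alpha^{abcd}=\sigma(\mu^{-1}g^{ab}g^{cd}-g_0^{ab}g_0^{cd})$ is a smooth
function of $D^1\rho$ which vanishes for $\rho\equiv0$.

\subsection{The transformed problem}
Multiply \eqref{NS.b} by $(P\phi)\circ\Phi^{-1}$, integrate by parts over
$\Omega(t)$, and use \eqref{NS.d}, \eqref{piola} and
$(u_t+\nabla_uu)\circ\Phi=(Pw)_t+\nabla(Pw)\,b$. With
\[
d(w,\phi)=\tfrac\nu2(\Def w,\Def\phi)+(w,\phi),
\]
we obtain, for all $\phi\in H^1(\Omega)$,
\begin{subequations}\label{system}
\begin{gather}
(Aw_t,\phi)+d(w,\phi)+\langle L\rho,\phi_N\rangle
 =\ell(\phi)+(q,\div\phi),\label{system.a}\\
\div w=0,\qquad\rho_t=w_N,\qquad w(0)=u_0,\qquad\rho(0)=0 .
\end{gather}
\end{subequations}
Here $A=J^{-1}\nabla\Phi^T\nabla\Phi$ and
\begin{equation}\label{ell}
\ell(\phi)=(f,\phi)+(S,\nabla\phi)-\langle G,\phi_N\rangle .
\end{equation}
With $W=\nabla(Pw)(\nabla\Phi)^{-1}$ and
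$\Sigma=\nu J(W+W^T)(\nabla\Phi)^{-T}$, the remaining terms are
\begin{gather*}
S=\nu\Def w-P^T\Sigma,\qquad f=\cB+\cF,\qquad
\cF=\nabla\Phi^T(F\circ\xi^{-1}),\\
\cB_k=w_k-\big[\nabla\Phi^T\big(P_tw+\nabla(Pw)\,b\big)\big]_k
 -\Sigma_{il}\,\partial_lP_{ik}.
\end{gather*}
The computation is reversible, because $(P\phi)\circ\Phi^{-1}$ ranges
over all of $H^1(\Omega(t))$.

In $b$ and $P_t$ we always replace $\psi_t$ by $\zeta$. Then $A$,
$\alpha$, $G$, $S$, $\cB$ and $b$ depend only on the pair $(w,\rho)$ at
the same instant. Of the formulas for $S$ and $\cB$ we need only their
form. With $\ba=(w,\zeta,\nabla\psi,\nabla^2\psi)$,
\begin{equation}\label{form}
\cB=c_0(\ba)+c_1(\ba)\cdot\nabla\ba,\qquad
S=c_2(\nabla\psi,\nabla^2\psi)\cdot(w,\nabla w),\qquad c_2(0,0)=0,
\end{equation}
where the $c_i$ are smooth on $\{|\nabla\psi|\le\frac12\}$.

\section{Notation and conventions}\label{notation}
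The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and
$|\cdot|_s$, with $|k|_s=|\Lambda^sk|_0$ for scalar $k$. We abbreviate
$L^p(0,T;H^s)$ to $L^pH^s$, and again use double bars on $\Omega$ and
single bars on $\Gamma$. We always take $T\le1$, and no constant $C$ or
$C(M)$ depends on $T$. Let
\[
V=\{\phi\in H^1(\Omega;\bbR^3):\div\phi=0\},\qquad
V_0=\{\phi\in V:\phi_N=0\}.
\]
The solution space $Y_T$ of \cite{CCS} consists of the pairs $(v,h)$ with
\begin{subequations}\label{Y}
\begin{gather}
v\in L^2H^3\cap L^\infty H^2,\qquad v_t\in L^2H^1,\label{Y.a}\\
h\in L^2H^{5.5}\cap L^\infty H^4,\quad
h_t\in L^2H^{2.5}\cap L^\infty H^2,\quad h_{tt}\in L^2H^{0.5}.\label{Y.b}
\end{gather}
\end{subequations}
We work in the Hilbert space $X_T$ of those $w\in H^1(0,T;V)$ for which
\[
\|w\|_{X_T}^2=\int_0^T\Big[\|w\|_3^2+\|w_t\|_1^2+|\rho|_{5.5}^2
+|\rho_t|_3^2\Big]dt<\infty,\qquad\rho(t):=\int_0^tw_N\,ds .
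\]
On $X_T$ we also use the weaker norm
\[
[w]=\|w\|_{L^2H^1}+|\rho|_{L^2H^3}.
\]

We freely use traces, interpolation \cite{LM}, regularity for the
Laplacian, Korn's inequality $\|w\|_1^2\le Cd(w,w)$, and the following
standard facts.
\begin{itemize}
\item $H^1(\Omega)\subset L^6$ and $H^{0.5}(\Gamma)\subset L^4$. By
duality, $L^{4/3}(\Gamma)\subset H^{-0.5}(\Gamma)$.
\item If $s$ exceeds half the dimension, then $H^s\subset L^\infty$, and
$H^s$ multiplies $H^r$ for $0\le r\le s$. On $\Gamma$ this holds for
$|r|\le s$.
\item For such $s$, consider functions $k$ with values in a compact
convex set on which $c$ is smooth. Then $k\mapsto c(\cdot,k)$ is
Lipschitz on bounded subsets of $H^s$, and
$\|c(\cdot,k)\|_{H^s}\le C(1+\|k\|_{H^s})$.
\end{itemize}
In particular $\|\psi\|_4\le C|\rho|_{3.5}$ when $|\rho|_{3.5}$ is small.
We fix $\kappa_0>0$ such that $|\rho|_{3.5}\le\kappa_0$ implies that
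$|\rho|\le r_0$ on $\Gamma$ and that $\psi$ is $\frac12$-Lipschitz on
$\overline\Omega$. All the objects of Section \ref{formulation} are then
well defined.

\section{The main theorem}\label{main}
Given $(v,h)\in Y_T$, let $\eta=\id+\int_0^tv\,ds$. We call $(v,h)$ a
\emph{solution} of \eqref{NS} if each $\eta(t)$ is a diffeomorphism of
$\overline\Omega$ onto the closed region enclosed by the graph of $h(t)$,
and $u=v\circ\eta^{-1}$ satisfies \eqref{NS} for some $p$ with
$p\circ\eta\in L^2H^1$. This is the problem written in coordinates in
\cite[Section 2.5]{CCS}. The sign of the bending term is that of the
geometric formula \cite[(1.5)]{CCS}, for which the force is restoring.

\begin{theorem}\label{maintheorem}
Let $\nu,\sigma>0$ and $F\in H^1((0,T_0)\times\Omega)$ for some $T_0>0$.
Let $u_0\in H^2(\Omega)$ satisfy
\begin{equation}\label{data}
\div u_0=0,\qquad u_0\cdot N\in H^2(\Gamma),\qquad
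[\Def u_0\,N]_{\rm tan}=0 .
\end{equation}
Then there is $T>0$, depending on $u_0$ and $F$, such that \eqref{NS} has
exactly one solution $(v,h)\in Y_T$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{CCS}. That theorem assumes
$F\in L^2H^2$, $F_t\in L^2L^2$ and $F(0)\in H^1$, and its proof uses at
least $u_0\in H^{2.5}(\Omega)$. Its uniqueness statement also requires
$u_0\in H^{5.5}(\Omega)\cap H^{7.5}(\Gamma)$ and a second compatibility
condition. The regularity that we ask of $u_0$ is necessary, since
\eqref{Y} forces $v(0)\in H^2(\Omega)$ and $h_t(0)\in H^2(\Gamma)$.
Forces given in Eulerian variables are covered by Remark \ref{euler}.
\end{remark}

\section{A closed convex subset of $X_T$}\label{ball}
For $M>0$, let
\[
C_T(M)=\{w\in X_T:\ w(0)=u_0,\ \|w\|_{X_T}\le M\}.
\]
This set is weakly compact in $X_T$. It is therefore complete for the
distance $[w_1-w_2]$. Constants $C(M)$ may depend on $u_0$.

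\begin{lemma}\label{small}
Every $w\in C_T(M)$ satisfies
\begin{gather}
\|w\|_{C([0,T];H^2)}+|\rho|_{C([0,T];H^4)}\le C(M),\label{bounded}\\
|\rho|_{L^\infty H^{3.5}}+|\rho|_{L^2H^{4.5}}+|\rho_t|_{L^2H^{2.5}}
 \le C(M)T^{1/6}.\label{smallhigh}
\end{gather}
Every $w\in X_T$ satisfies
\begin{equation}\label{smalllow}
|\rho|_{L^2H^{2.5}}\le CT^{1/5}[w].
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\frac d{dt}|\rho|_4^2\le2|\rho|_{5.5}|\rho_t|_{2.5}$, and the
corresponding inequality for the $H^2(\bbR^3)$ norm of a Sobolev
extension of $w$. This gives \eqref{bounded}, and hence
$|\rho_t|_{L^\infty H^{1.5}}\le C(M)$. Also
$|\rho|_{L^\infty H^3}\le T^{1/2}M$. Now \eqref{smallhigh} follows from
H\"older's inequality in time and
\[
|\rho|_{3.5}\le|\rho|_3^{1/2}|\rho|_4^{1/2},\qquad
|\rho|_{4.5}\le|\rho|_4^{2/3}|\rho|_{5.5}^{1/3},\qquad
|\rho_t|_{2.5}\le|\rho_t|_{1.5}^{1/3}|\rho_t|_3^{2/3}.
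\]
For \eqref{smalllow}, use
$|\rho|_{2.5}\le|\rho|_{0.5}^{1/5}|\rho|_3^{4/5}$ and
$|\rho|_{L^2H^{0.5}}\le CT\|w\|_{L^2H^1}$.
\end{proof}

\section{Preliminary results}\label{prelim}
\subsection{A solenoidal lift}
For $k\in H^{-0.5}(\Gamma)$ with mean zero, let $\cR k=\nabla\chi$, where
$\Delta\chi=0$ in $\Omega$ and $\partial_N\chi=k$ on $\Gamma$. Thus
$\div\cR k=0$ and $(\cR k)_N=k$. Note that the powers of $\Lambda$
preserve mean zero.

\begin{lemma}\label{lift}
We have $\|\cR k\|_0\le C|k|_{-0.5}$, $\|\cR k\|_1\le C|k|_{0.5}$, and
\begin{equation}\label{dual}
|(\phi,\cR k)|\le C\|\phi\|_1|k|_{-1.5}
\qquad\forall\,\phi\in H^1(\Omega;\bbR^3).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds are the $H^1$ and $H^2$ estimates for the Neumann
problem. For the third, solve $\Delta\theta=\div\phi$,
$\partial_N\theta=\phi_N$, with $\|\theta\|_2\le C\|\phi\|_1$. Then
$(\phi,\nabla\chi)=(\nabla\theta,\nabla\chi)=\langle k,\theta\rangle$,
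and $|\theta|_{1.5}\le C\|\phi\|_1$.
\end{proof}

\subsection{The stationary Stokes system with slip conditions}
We quote the classical regularity theorem for this constant-coefficient
problem on a smooth domain. The $H^2$ regularity of weak solutions is in
\cite{SoSc,BdV}, and the further derivative is given by the elliptic
theory of \cite{ADN}; see also \cite{BS}.

\begin{lemma}\label{stokes}
Let $f\in H^1(\Omega)$ and $\tau\in H^{1.5}(\Gamma)$. Suppose that
$w\in V$, $w_N\in H^{2.5}(\Gamma)$, and
$d(w,\phi)=(f,\phi)+\langle\tau,\phi\rangle$ for all $\phi\in V_0$. Then
$w\in H^3(\Omega)$, and there is $q\in H^2(\Omega)$ with mean zero such
that
\begin{gather*}
w-\nu\Delta w+\nabla q=f\ \text{ in }\Omega,\qquad
[\nu\Def w\,N-\tau]_{\rm tan}=0\ \text{ on }\Gamma,\\
\|w\|_3+\|q\|_2\le C\big(\|f\|_1+|\tau|_{1.5}+|w_N|_{2.5}\big).
\end{gather*}
\end{lemma}

\section{The linearized problem}\label{linear}
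In this section $A$ and $\alpha$ are given fields with $A=A^T$,
$\alpha^{abcd}=\alpha^{bacd}=\alpha^{cdab}$, and
\begin{equation}\label{coef}
\|A-\id\|_{L^\infty H^2}+\|A_t\|_{L^2H^2}
+|\alpha|_{L^\infty H^2}+|\alpha_t|_{L^2H^{1.5}}\le\epsilon .
\end{equation}
The small constant $\epsilon$ depends only on $\Omega$, $\nu$ and
$\sigma$, and is fixed by the proofs below. Define $L$ by \eqref{LG}. For
$|r|\le2$ we have $|\alpha\cdot\nabla_0^4k|_r\le C\epsilon|k|_{r+4}$.
Hence $L:H^{r+4}\to H^r$ is an isomorphism for these $r$, uniformly in
$t$, and
\begin{equation}\label{coercive}
\langle Lk,\Lambda^2k\rangle\ge\tfrac\sigma2|k|_3^2,\qquad
\langle Lk,\Lambda^3k\rangle\ge\tfrac\sigma2|k|_{3.5}^2 .
\end{equation}
We study the problem
\begin{equation}\label{lin}
(Aw_t,\phi)+d(w,\phi)+\langle L\rho,\phi_N\rangle=\ell(\phi),\qquad
\rho_t=w_N,
\end{equation}
with test functions $\phi\in V$. Let $\|\ell\|_*$ be the norm of $\ell$
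in $L^1(0,T;L^2)+L^2(0,T;V')$, so that
\[
\int_0^T|\ell(\phi)|\,dt\le
\|\ell\|_*\big(\|\phi\|_{L^\infty L^2}+\|\phi\|_{L^2H^1}\big).
\]

\subsection{The basic estimate}
\begin{lemma}\label{basic}
Let $w\in W^{1,1}(0,T;V)$, and let $\rho\in L^2H^4\cap H^1(0,T;H^2)$ have
mean zero. Suppose that for a.e.\ $t$, \eqref{lin} holds with $\phi=w(t)$
and with $\phi=\cR\Lambda^2\rho(t)$. Then
\[
\|w\|_{L^\infty L^2}+\|w\|_{L^2H^1}+|\rho|_{L^\infty H^2}+|\rho|_{L^2H^3}
\le C\big(\|w(0)\|_0+|\rho(0)|_2+\|\ell\|_*\big).
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the sum of the first three terms on the left, $\cD$ the
fourth, and $\cN$ the sum in parentheses on the right.

Take $\phi=w$. Two integrations by parts give
\[
\langle\alpha\cdot\nabla_0^4\rho,\rho_t\rangle
=\int_\Gamma\alpha^{abcd}\,\nabla_a\nabla_b\rho_t\,
 \nabla_c\nabla_d\rho\,dS+I,
\]
where the integrand of $I$ is bounded by
$C(|\nabla_0\alpha||\nabla_0^3\rho|
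+|\nabla_0^2\alpha||\nabla_0^2\rho|)|w_N|$. Placing $\nabla_0\alpha$,
$\nabla_0^2\rho$ and $w_N$ in $L^4(\Gamma)$, we get
$|I|\le C\epsilon|\rho|_3\|w\|_1$. The energy
\[
e=(Aw,w)+\sigma|\rho|_2^2
+\int_\Gamma\alpha^{abcd}\,\nabla_a\nabla_b\rho\,\nabla_c\nabla_d\rho\,dS
\]
is equivalent to $\|w\|_0^2+|\rho|_2^2$, and satisfies
\[
\tfrac12e_t+d(w,w)\le\ell(w)+C\big(\|A_t\|_2+|\alpha_t|_{1.5}\big)e
+C\epsilon|\rho|_3\|w\|_1 .
\]
Integrating in time,
\begin{equation}\label{first}
\cE^2\le C\big(\cN^2+\cN\cE+\epsilon\cE^2+\epsilon\cD\cE\big).
\end{equation}

Now take $\phi=\cR\Lambda^2\rho$. By Lemma \ref{lift},
$\|\phi\|_{L^\infty L^2}\le C\cE$ and $\|\phi\|_{L^2H^1}\le C\cD$. Since
$\phi_t=\cR\Lambda^2w_N\in L^2L^2$, \eqref{dual} gives
\[
|(Aw,\phi_t)|\le C\|Aw\|_1|w_N|_{0.5}\le C\|w\|_1^2 .
\]
We use \eqref{coercive} and integrate the term $(Aw_t,\phi)$ by parts in
time:
\begin{align*}
\tfrac\sigma2\cD^2
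&\le\int_0^T\big[\ell(\phi)-d(w,\phi)+(A_tw,\phi)+(Aw,\phi_t)\big]dt
 -(Aw,\phi)\Big|_0^T\\
&\le C(\cN+\cE)(\cE+\cD).
\end{align*}
Hence $\cD\le C(\cN+\cE)$. Inserting this in \eqref{first} proves the
lemma for small $\epsilon$.
\end{proof}

\subsection{Existence and regularity}
\begin{theorem}\label{lineartheorem}
Assume \eqref{coef}, and let $u_0\in H^2(\Omega)$ satisfy \eqref{data}.
Let $\ell$ have the form \eqref{ell} with $S(0)=0$, and suppose that
\begin{align*}
\cN_0&=\|u_0\|_2+|u_0\cdot N|_2+\|f(0)\|_0+|G(0)|_{0.5},\\
\cN_1&=\|f\|_{L^2H^1}+\|S\|_{L^2H^2}+|G|_{L^2H^{1.5}}
+\|f_t\|_{L^1L^2}+\|S_t\|_{L^2L^2}+|G_t|_{L^2H^{-0.5}}
\end{align*}
are finite. Then exactly one $w\in X_T$ with $w(0)=u_0$ satisfies
\eqref{lin} for all $\phi\in V$. There is a $q$ for which \eqref{system}
holds, and, with $C_0=C_0(\Omega,\nu,\sigma)$,
\[
\|w\|_{X_T}+|\rho_t|_{L^\infty H^2}+\|q\|_{L^2H^2}\le C_0(\cN_0+\cN_1).
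\]
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{basic}. Put $\cN=\cN_0+\cN_1$.

\noindent{\bf Step 1. Galerkin approximation.}
Let $(e_i)$ be an orthonormal basis of eigenfunctions of $\Lambda$ in the
mean-zero subspace of $L^2(\Gamma)$, and let $\Pi_m$ be the projection
onto the span of the first $m$ of them. Let $(\phi_i)$ be dense in $V_0$,
and set
\[
V^m=\operatorname{span}\{\phi_1,\dots,\phi_m,\cR e_1,\dots,\cR e_m\}.
\]
Every $\phi\in V$ splits as $(\phi-\cR\phi_N)+\cR\phi_N$, with the first
term in $V_0$. It is therefore the limit in $V$ of fields $\phi^m\in V^m$
with $\phi^m_N=\Pi_m\phi_N$. Let $u_0^m$ be such an approximation of
$u_0$.

Define $w^m(t)\in V^m$ and $\rho^m=\int_0^tw^m_N\,ds$ by $w^m(0)=u_0^m$
and by \eqref{lin} for $\phi\in V^m$, with $\ell$ replaced by
$\ell+d(u_0^m-u_0,\cdot)$. This is a linear system of ordinary
differential equations for $(w^m,\rho^m)$, with positive definite mass
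matrix and with coefficients and forcing in $W^{1,1}(0,T)$. Hence
$w^m\in W^{2,1}(0,T;V^m)$. By the choice of basis, $\cR\Lambda^s\rho^m$
and $\cR\Lambda^s\rho^m_t$ belong to $V^m$ for every $s$.

For $\phi\in V$ we have $\langle k,\phi_N\rangle=(\nabla Ek,\phi)$. So
\eqref{data} and $S(0)=0$ give $\ell(0)(\phi)-d(u_0,\phi)=(u_1,\phi)$,
where
\[
u_1=f(0)-u_0+\nu\Delta u_0-\nabla E\big(\nu\Def u_0\,N\cdot N+G(0)\big),
\qquad\|u_1\|_0\le C\cN_0 .
\]
The Galerkin equations can thus be written, for $\phi\in V^m$, as
\begin{equation}\label{galerkin}
(Aw^m_t,\phi)+\langle L\rho^m,\phi_N\rangle
=(u_1,\phi)+\int_0^t\big[\ell_t(\phi)-d(w^m_t,\phi)\big]ds .
\end{equation}

\noindent{\bf Step 2. The time derivative.}
At $t=0$, \eqref{galerkin} gives $\|w^m_t(0)\|_0\le C\cN_0$. Also
$|\rho^m_t(0)|_2=|\Pi_m(u_0\cdot N)|_2\le\cN_0$. Differentiating
\eqref{galerkin}, we see that $(w^m_t,\rho^m_t)$ solves \eqref{lin} on
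$V^m$ with right-hand side
\[
\ell_t(\phi)-(A_tw^m_t,\phi)
-\langle\alpha_t\cdot\nabla_0^4\rho^m,\phi_N\rangle .
\]
Here $\|A_tw^m_t\|_0\le C\|A_t\|_2\|w^m_t\|_0$ and
$|\alpha_t\cdot\nabla_0^4\rho^m|_{-0.5}
\le C|\alpha_t|_{1.5}|\rho^m|_{3.5}$. Set
\[
\cZ=\|w^m_t\|_{L^\infty L^2}+\|w^m_t\|_{L^2H^1}
+|\rho^m_t|_{L^\infty H^2}+|\rho^m_t|_{L^2H^3}.
\]
Lemma \ref{basic} yields
$\cZ\le C(\cN+\epsilon\cZ+\epsilon|\rho^m|_{L^\infty H^{3.5}})$.

Next fix $t$ and take $\phi=\cR\Lambda^3\rho^m(t)$ in \eqref{galerkin}.
Since $\|\phi\|_1\le C|\rho^m(t)|_{3.5}$, \eqref{coercive} gives
$|\rho^m(t)|_{3.5}\le C(\cN+\cZ)$. For small $\epsilon$ we conclude that
\begin{equation}\label{uniform}
\cZ+|\rho^m|_{L^\infty H^{3.5}}\le C\cN .
\end{equation}
A subsequence of $w^m$ converges weakly in $H^1(0,T;V)$. The equations
are linear and $u_0^m\to u_0$ in $V$. So the limit $w$ satisfies
$w(0)=u_0$, the bounds \eqref{uniform}, and \eqref{lin} for a.e.\ $t$ and
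all $\phi\in V$.

\noindent{\bf Step 3. Spatial regularity.}
By \eqref{uniform}, $w_N=\rho_t$ is already bounded in $L^2H^3$, and
$Aw_t$ in $L^2H^1$. For $\phi\in V_0$, \eqref{lin} reads
\[
d(w,\phi)=(f-Aw_t-\div S,\phi)+\langle SN,\phi\rangle .
\]
Lemma \ref{stokes} provides a pressure $\bar q$ with
$\|w\|_{L^2H^3}+\|\bar q\|_{L^2H^2}\le C\cN$. Integrating by parts, we
find for all $\phi\in H^1(\Omega)$ that
\[
(Aw_t,\phi)+d(w,\phi)+\langle L\rho,\phi_N\rangle-\ell(\phi)
=(\bar q,\div\phi)+\langle\lambda,\phi_N\rangle,
\]
where
\begin{equation}\label{normalstress}
\lambda=L\rho+G+(\nu\Def w-S)N\cdot N-\bar q .
\end{equation}
Taking $\phi=\cR k$ and using \eqref{lin}, we see that $\lambda(t)$ is
constant on $\Gamma$. Estimating \eqref{normalstress} in $H^{-0.5}$ gives
$\|\lambda\|_{L^2(0,T)}\le C\cN$. So \eqref{system.a} holds with
$q=\bar q+\lambda$. Finally, \eqref{normalstress} now bounds $L\rho$ in
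$L^2H^{1.5}$. As $L$ is an isomorphism both for $r=-0.5$ and for $r=1.5$,
we obtain $|\rho|_{L^2H^{5.5}}\le C\cN$.
\end{proof}

\section{Estimates for the nonlinear terms}\label{nonlinear}
The symbol $\delta$ denotes the difference between the values of a
quantity at two pairs $(w_1,\rho_1)$ and $(w_2,\rho_2)$.

\subsection{Estimates at a fixed time}
\begin{lemma}\label{pointwise}
Consider pairs $(w,\rho)$ with $\|w\|_2\le R$ and
$|\rho|_{3.5}\le\kappa\le\kappa_0$. With constants depending on $R$ but
not on $\kappa$,
\begin{equation}\label{size}
\begin{gathered}
\|A-\id\|_2+|\alpha|_2\le C\kappa,\qquad\|\cB\|_1+\|b\|_2\le C,\qquad
\|b\|_3\le C\|w\|_3,\\
\|S\|_2\le C\kappa\|w\|_3,\qquad|G|_{1.5}\le C(1+|\rho|_{4.5}).
\end{gathered}
\end{equation}
For two such pairs,
\begin{equation}\label{lipschitz}
\begin{aligned}
\|\delta\psi\|_3+\|\delta A\|_2+|\delta\alpha|_{1.5}+|\delta G|_{-0.5}
 &\le C|\delta\rho|_{2.5},\\
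\|\delta S\|_0&\le C\big(|\delta\rho|_{2.5}+\kappa\|\delta w\|_1\big),\\
\|\delta\cB\|_0+\|\delta b\|_{L^6}
 &\le C\big(|\delta\rho|_{2.5}+\|\delta w\|_1\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The product and composition rules of Section \ref{notation} give
$\|\psi\|_4\le C\kappa$ and $\|\delta\psi\|_3\le C|\delta\rho|_{2.5}$,
and then the bounds for $A$ and $\alpha$. Applied to \eqref{zeta}, they
give $\|\zeta\|_k\le C\|w\|_k$ for $k=2,3$, and
\[
\|\ba\|_2\le C,\qquad
\|\delta\ba\|_1\le C\big(|\delta\rho|_{2.5}+\|\delta w\|_1\big).
\]
The field $b$ is linear in $(w,\zeta)$ with coefficients bounded in
$H^3$, and $|\delta b|\le C|\delta\ba|$ pointwise. This proves the bounds
for $b$.

In \eqref{form}, $c_0$ and $c_1$ are bounded in $H^2$, and
$\|c_2\|_2\le C\kappa$. This gives \eqref{size} for $\cB$ and $S$. By the
mean value theorem and H\"older's inequality,
\begin{align*}
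\|\delta\cB\|_0&\le C\|\delta\ba\|_{L^4}\big(1+\|\nabla\ba_2\|_{L^4}\big)
 +C\|\nabla\delta\ba\|_0\le C\|\delta\ba\|_1,\\
\|\delta S\|_0&\le C\|\delta\psi\|_{W^{2,4}}\|w_2\|_{W^{1,4}}
 +C\kappa\|\delta w\|_1\le C\|\delta\psi\|_3+C\kappa\|\delta w\|_1 .
\end{align*}

Finally, $\beta(D^2\rho)$ and $\beta_0(D^2\rho)$ are bounded in
$H^{1.5}(\Gamma)$, which multiplies $H^{1.5}$ and $H^{-0.5}$. This bounds
$G$, and also the first term of
\[
\delta G=\beta(D^2\rho_1)\cdot\nabla_0^3\delta\rho
+\delta\beta\cdot\nabla_0^3\rho_2+\delta\beta_0 .
\]
The other two terms are bounded in $L^{4/3}\subset H^{-0.5}$ by
$C|\delta\rho|_2$, because $\nabla_0^3\rho_2$ is bounded in $L^4$.
\end{proof}

\subsection{The external force}
Let $\omega(T)=\|F\|_{H^1((0,T)\times\Omega)}$. This tends to zero with
$T$.

\begin{lemma}\label{force}
Let $w\in C_T(M)$ and $|\rho|_{L^\infty H^{3.5}}\le\kappa_0$. Then
\eqref{flow} defines diffeomorphisms $\xi(t)$ of $\overline\Omega$, and
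$\cF(0)=F(0)$. For such fields,
\[
\|\cF\|_{L^2H^1}+\|\cF_t\|_{L^1L^2}\le C(M)\omega(T),\qquad
\|\delta\cF\|_*\le C(M)\omega(T)[\delta w].
\]
\end{lemma}

\begin{proof}
By \eqref{size}, $b$ is bounded in $L^\infty$ and in
$L^2(0,T;C^1(\overline\Omega))$. By \eqref{tangent}, it is tangent to
$\Gamma$. Its flow therefore consists of $C^1$ diffeomorphisms of
$\overline\Omega$, and $(t,x)\mapsto(t,\xi(t,x))$ is bi-Lipschitz with
constant $C(M)$. Hence
$\|F\circ\xi^{-1}\|_{H^1((0,T)\times\Omega)}\le C(M)\omega(T)$. The first
estimate follows, since $\nabla\Phi$ is bounded in
$L^\infty W^{1,\infty}$ and $\nabla\Phi_t=\nabla\zeta$ in $L^2L^\infty$.

Gronwall's inequality along trajectories gives
$|\delta\xi|\le C(M)\int_0^t|\delta b\circ\xi_2|\,ds$. Moreover
$|\delta(\xi^{-1})|\le C(M)|\delta\xi|\circ\xi_1^{-1}$. So by
\eqref{lipschitz},
\[
\|\delta(\xi^{-1})\|_{L^\infty L^6}\le C(M)[\delta w].
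\]
We use the following pointwise inequality \cite{Ha}: for
$F(t)\in H^1(\Omega)$ there is a function $m$ with
$\|m\|_0\le C\|F(t)\|_1$ such that
\[
|F(t,x)-F(t,x')|\le|x-x'|\,\big(m(x)+m(x')\big)
\]
for $x,x'$ outside a null set. With H\"older's inequality, it bounds
$\delta(F\circ\xi^{-1})$ in $L^2L^{3/2}\subset L^2V'$ by
$C(M)\omega(T)[\delta w]$. The remaining term
$\nabla\delta\psi^T(F\circ\xi_1^{-1})$ of $\delta\cF$ is bounded in
$L^1L^2$ by $C(M)\|\delta\psi\|_{L^2H^3}\,\omega(T)$, and
\eqref{lipschitz} applies again.
\end{proof}

\begin{remark}\label{euler}
If the force is an Eulerian field $\hat F\in H^1((0,T_0)\times\bbR^3)$,
then $F\circ\xi^{-1}$ is replaced by $\hat F\circ\Phi$. The map
$(t,x)\mapsto(t,\Phi(t,x))$ is bi-Lipschitz, and
$\|\delta\psi\|_{L^\infty L^6}\le C|\delta\rho|_{L^\infty H^{0.5}}
\le C[\delta w]$. So Lemma \ref{force}, and with it Theorem
\ref{maintheorem}, holds with the same proof.
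\end{remark}

\section{Fixed-point argument}\label{fixed}
Given $\tw\in C_T(M)$ and $\trho=\int_0^t\tw_N\,ds$, form $A$, $\alpha$
and $\ell$ from $(\tw,\trho)$ as in Section \ref{formulation}. Let
$\Theta_T(\tw)$ be the solution given by Theorem \ref{lineartheorem}. We
show that for small $T$ this map is well defined and is a contraction.

\subsection{Invariance of $C_T(M)$}
At $t=0$ we have $(\tw,\trho)=(u_0,0)$. Hence $S(0)=0$, and $\cN_0$ is a
finite number which does not depend on $\tw$, $M$ or $T$. Fix
\[
M=2C_0(\cN_0+1).
\]
The set $C_T(M)$ is not empty, since it contains the solution of the
linear problem with $A=\id$, $\alpha=0$ and $\ell=0$.

By Lemma \ref{small}, we may apply Lemma \ref{pointwise} at each time
with $R=C(M)$ and $\kappa=C(M)T^{1/6}$. We take $T$ so small that
$\kappa\le\kappa_0/2$. Apply \eqref{lipschitz} to the values of
$(\tw,\trho)$ at times $t$ and $t+s$, divide by $s$, and let $s\to0$.
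This shows that \eqref{lipschitz} also holds with $\partial_t$ in place
of $\delta$, the norms being taken in $L^2(0,T)$. With \eqref{smallhigh},
\begin{gather*}
\|A_t\|_{L^2H^2}+|\alpha_t|_{L^2H^{1.5}}+|G_t|_{L^2H^{-0.5}}
+\|S_t\|_{L^2L^2}\le C(M)T^{1/6},\\
\|\cB_t\|_{L^1L^2}\le T^{1/2}\|\cB_t\|_{L^2L^2}\le C(M)T^{1/2}.
\end{gather*}
Together with \eqref{size}, \eqref{smallhigh} and Lemma \ref{force}, this
bounds both $\cN_1$ and the left side of \eqref{coef} by
$C(M)(T^{1/6}+\omega(T))$. For all small $T$, then, \eqref{coef} holds
and $\cN_1\le1$. Theorem \ref{lineartheorem} gives
\begin{equation}\label{into}
\Theta_T\big(C_T(M)\big)\subset C_T(M/2).
\end{equation}

\subsection{Contraction and existence}
Let $w_i=\Theta_T(\tw_i)$ for $i=1,2$. The difference $\delta w=w_1-w_2$
solves \eqref{lin} with the coefficients of $\tw_1$, zero initial data,
and right-hand side
\[
\ell'(\phi)=\delta\ell(\phi)-(\delta A\,\partial_tw_2,\phi)
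-\langle\delta\alpha\cdot\nabla_0^4\rho_2,\phi_N\rangle .
\]
The last two terms satisfy
\begin{align*}
\|\delta A\,\partial_tw_2\|_{L^1L^2}
 &\le C\|\delta A\|_{L^2H^2}\|\partial_tw_2\|_{L^2L^2},\\
|\delta\alpha\cdot\nabla_0^4\rho_2|_{L^2H^{-0.5}}
 &\le C|\delta\alpha|_{L^2H^{1.5}}|\rho_2|_{L^\infty H^{3.5}}.
\end{align*}
In $\delta\ell$ we measure $\delta\cB$ in $L^1L^2$, which gains a factor
$T^{1/2}$, and the terms with $\delta S$ and $\delta G$ in $L^2V'$. By
\eqref{lipschitz} and Lemma \ref{force},
\[
\|\ell'\|_*\le C(M)\Big(|\delta\trho|_{L^2H^{2.5}}
+\big(T^{1/6}+\omega(T)\big)[\delta\tw]\Big).
\]
Lemma \ref{basic} and \eqref{smalllow} now give
\begin{equation}\label{contraction}
[\delta w]\le C(M)\big(T^{1/6}+\omega(T)\big)[\delta\tw]
\le\tfrac12[\delta\tw]
\end{equation}
for all small $T$. We fix $T$ so that all these smallness conditions hold
on $[0,\tau]$ for every $\tau\le T$.

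By the contraction principle, $\Theta_T$ has a fixed point
$w\in C_T(M/2)$. By Theorem \ref{lineartheorem}, it solves \eqref{system}
with $q\in L^2H^2$ and $\rho_t\in L^\infty H^2$. Lemma \ref{transfer}(i)
turns it into a solution $(v,h)\in Y_T$ of \eqref{NS}.

\subsection{Uniqueness}
Let $(v',h')\in Y_T$ be any solution, and define $\rho'$ from $h'$ by
\eqref{rho}. Let $t_0\ge0$ be the largest time up to which $(v',h')$
agrees with $(v,h)$, and suppose that $t_0<T$.

The function $\rho'$ is continuous in $H^{3.5}(\Gamma)$, and
$|\rho|_{3.5}\le\kappa_0/2$. So $|\rho'|_{3.5}\le\kappa_0$ on $[0,\tau]$
for some $\tau>t_0$. Lemma \ref{transfer}(ii) gives a corresponding
solution $w'\in X_\tau$ of \eqref{system}, equal to $w$ on $[0,t_0]$. The
square of the norm of $X_\tau$ is a time integral, and
$\|w\|_{X_T}\le M/2$. Hence $w'\in C_\tau(M)$ if $\tau$ is close enough
to $t_0$.

Both $w$ and $w'$ are then fixed points of $\Theta_\tau$, so they
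coincide on $[0,\tau]$ by \eqref{contraction}. Since $w$ determines $h$,
$\xi$ and $v$, this contradicts the choice of $t_0$. Theorem
\ref{maintheorem} is proved. \qed

\appendix
\section{Regularity under the change of variables}
\begin{lemma}\label{transfer}
Let $h$ and $\rho$ be related by \eqref{rho}, with
$|\rho|_{L^\infty H^{3.5}}\le\kappa_0$.

{\rm(i)} Let $w\in X_T$ solve \eqref{system} with $q\in L^2H^1$ and
$\rho_t\in L^\infty H^2$. Let $\xi$ be the flow \eqref{flow} and
$v=(Pw)\circ\xi$. Then $(v,h)$ is a solution of \eqref{NS} in $Y_T$.

{\rm(ii)} Every solution $(v,h)\in Y_T$ of \eqref{NS} with such an $h$
arises in this way.
\end{lemma}

\begin{proof}
The computations of Section \ref{formulation} are valid in both
directions in these classes, so only the regularity has to be checked.

By the product and composition rules, $h$ satisfies \eqref{Y.b} if and
only if $\rho$ does. In case (i), $\rho$ does by \eqref{bounded} and
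$\rho_{tt}=(w_t)_N$. In case (ii), the further bound $\rho_t\in L^2H^3$
follows from $\rho\in L^2H^{5.5}$ and $\rho_{tt}\in L^2H^{0.5}$ by the
intermediate derivative theorem \cite[Chapter 1]{LM}. In both cases
$P^{\pm1}\in L^\infty H^3$ and $(P^{\pm1})_t\in L^2H^2$. So $w$ satisfies
\eqref{Y.a} if and only if $U=Pw$ does. It remains to compare $U$ with
$v=U\circ\xi$.

For a bi-Lipschitz change of variables $\chi$, we have
\begin{equation}\label{chain}
\begin{aligned}
\|U\circ\chi\|_2&\le C\big(1+\|\chi\|_{W^{2,4}}\big)\|U\|_2,\\
\|U\circ\chi\|_3&\le C\big(1+\|\chi\|_3\big)\|U\|_3,
\end{aligned}
\end{equation}
with $C$ depending on the Lipschitz constants of $\chi^{\pm1}$. Indeed,
in the chain rule the terms containing $\nabla^2\chi$ are bounded in
$L^4\cdot L^4$, and the term containing $\nabla^3\chi$ in
$L^\infty\cdot L^2$. Composition with $\chi$ also preserves $W^{1,p}$.

In case (i), \eqref{chain} and Gronwall's inequality applied to
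\eqref{flow} bound $\xi$ in $L^\infty H^3$ in terms of $\|b\|_{L^1H^3}$.
To justify this, extend $b$ with compact support to a large ball, argue
for smooth approximations, and pass to the limit. The map
$\eta=\Phi\circ\xi$ satisfies $\eta_t=v$ by \eqref{variables}.

In case (ii), $\eta\in C([0,T];H^3)$, so $\chi=\eta^{-1}\circ\Phi$ is
uniformly bi-Lipschitz. The identity
$\nabla\chi=((\nabla\eta)^{-1}\circ\chi)\nabla\Phi$ bounds $\chi$ first
in $W^{2,4}$ and then, by \eqref{chain}, in $H^3$. Thus
$\xi^{-1}=\chi\in L^\infty H^3$. Since $\xi$ preserves $\Gamma$,
\eqref{tangent} gives $\rho_t=w_N$.

In either case \eqref{chain} shows that $U$ and $v$ both lie in
$L^2H^3\cap L^\infty H^2$. Then $b\in L^\infty H^2$ by \eqref{variables}.
The identity $v_t=(U_t+\nabla U\,b)\circ\xi$ now shows that
$v_t\in L^2H^1$ if and only if $U_t\in L^2H^1$.
\end{proof}

\end{document}
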